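\documentclass[10pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\rk}{\mathrm{rk}}
\newcommand{\Sel}{\mathrm{Sel}}

\title[2-parity depends only on the 2-torsion]{A short proof that 2-parity for elliptic curves depends only on the 2-torsion}
\author{Claude}
\date{Autonomous unpublished manuscript}

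\begin{document}

\begin{abstract}
Green and Maistret proved that if two elliptic curves over a number field have isomorphic $2$-torsion, then the $2$-parity conjecture for one implies it for the other. Most of their proof consists in finding an explicit local error term and checking it case by case. We give a proof that needs neither step. Our error term is the local invariant of the pair itself, evaluated over the cubic algebra of the $2$-torsion and over its quadratic resolvent. The required local identity is then a tautology wherever the curves have a point of order $2$, and one approximation moves the remaining places to a totally real field.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Main results}
Let $A$ be an elliptic curve over a number field $K$. According to the Birch--Swinnerton-Dyer conjecture and the expected functional equation, the rank of $A/K$ is even exactly when the global root number $w_{A/K}=\prod_v w_{A/K_v}$ is $+1$. A more accessible statement replaces the rank by the corank $\rk_p(A/K)$ of the $p^\infty$-Selmer group. The two agree if the Shafarevich--Tate group is finite.

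\begin{conjecture}[$p$-Parity conjecture]
For each prime $p$, we have $(-1)^{\rk_p(A/K)}=w_{A/K}$.
\end{conjecture}

Established cases include $K=\Q$ \cite{DD10}, curves with a rational $p$-isogeny \cite{DD08,DD11,Ces}, and those in Theorem \ref{thm:DD} below. We give a new proof of the main theorem of Green and Maistret \cite[Theorem 1.3]{GM}.

\begin{theorem}[Theorem \ref{thm:main}]\label{thm:intro}
Let $E_1$ and $E_2$ be elliptic curves over a number field $K$ such that the Galois modules $E_1[2]$ and $E_2[2]$ are isomorphic. Then the $2$-parity conjectures for $E_1/K$ and for $E_2/K$ are equivalent.
\end{theorem}

As in \cite{GM}, the $2$-parity conjecture over totally real fields follows (Corollary \ref{cor:real}).

\subsection{Setup}
All fields other than residue fields have characteristic $0$. Put
$$\epsilon(A/K)=(-1)^{\rk_2(A/K)}\,w_{A/K},$$
so that the $2$-parity conjecture reads $\epsilon(A/K)=1$. We use the following results of T. and V. Dokchitser. The second completes work of Kramer and Tunnell \cite{KT}.

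\begin{theorem}[{\cite[Theorem 2.4, Corollary 1.6, Theorem 1.8]{DD11}}]\label{thm:DD}
Let $A$ be an elliptic curve over a number field $K$.
\begin{enumerate}
\item If $K$ is totally real and $j(A)\notin\cO_K$, then $\epsilon(A/K)=1$.
\item If $K'/K$ is quadratic, then $\epsilon(A/K')=1$. Equivalently, quadratic twisting preserves $\epsilon(A/K)$.
\item If $A(K)$ has a point of order $2$, then $\epsilon(A/K)=1$.
\end{enumerate}
\end{theorem}

By part (2) and Lemma \ref{lem:model}, it suffices to treat the following pairs of curves, which are those of \cite{GM}.

\begin{definition}\label{def:pair}
A cubic $f=x^3+ax^2+bx+c$ of discriminant $\Delta$ over a field $k$ is \emph{admissible} if $c\Delta\ne0$. We attach to it the \'etale $k$-algebras
$$L=k[x]/(f),\qquad M=k[x]/(x^2-\Delta).$$
Let $\alpha\in L$ be the class of $x$, let $\beta=c/\alpha$, and let $N$ be the norm from $L$ to $k$. Define
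$$E:y^2=N(x-\alpha)=f(x),\qquad E':y^2=N(x-\beta)=x^3+bx^2+acx+c^2=:g(x).$$
We identify $E[2]$ with $E'[2]$ by matching each root $\alpha_i$ of $f$ with the root $\beta_i=c/\alpha_i$ of $g$.
\end{definition}

The discriminant of $g$ is $c^2\Delta$. The curve $E'$ is the Jacobian of $y^2=xf(x)$.

\subsection{Approach}
Comparing the two $2$-Selmer groups gives a formula
$$\epsilon(E/K)\,\epsilon(E'/K)=\prod_v\eta_{f,K_v}$$
with local signs $\eta_{f,K_v}$, which can be $-1$. One therefore looks for an error term $H_{f,K_v}$ that matches $\eta_{f,K_v}$ and has product $1$. For $f$ over a local field $\K$ we take
$$H_{f,\K}=\eta_{f,L}\cdot\eta_{f,M},$$
where $\eta$ is extended multiplicatively to products of fields. Globally this has product $1$, by parts (2) and (3) of Theorem \ref{thm:DD}. If $f$ has a root in $\K$ then $L\cong\K\times M$, and so
$$H_{f,\K}=\eta_{f,\K}\cdot\eta_{f,M}^2=\eta_{f,\K}.$$
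This deals with the infinite places and the odd places of multiplicative reduction without computing $\eta$ at any of them. Good odd places are trivial. The finitely many places that remain can be reproduced, all at once, over a totally real field, where Theorem \ref{thm:DD}(1) applies.

\subsection{Overview}
Section \ref{s:parity} defines $\eta$ and $H$ and proves their product formulae. Section \ref{s:local} compares them, Section \ref{s:real} passes to a totally real field, and Section \ref{s:global} concludes. The appendix is not used in the proof. It shows that Theorem \ref{thm:DD}(3) can be replaced by a one-page calculation with a single Hilbert symbol.

\subsection{Related work}
The proof in \cite{GM} uses an isogeny from $E\times E'$ to a genus $2$ Jacobian and an error term made of three Hilbert symbols, suggested by Sturm sequences. It checks the local identity for six real root configurations and, using cluster pictures and regular models, for seven reduction types. It then globalises twice. From that paper we keep the pair $(E,E')$ and part of the approximation argument. Parts (1) and (2) of Theorem \ref{thm:DD} are used there too. Part (3) is not; its proof rests on the error term for $2$-isogenies found in \cite{DD08}.

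Deformation to totally real fields is the method of \cite{DD11}. The cubic field and its resolvent also occur in \cite{DD10,DD11}, in a relation between $3^\infty$-Selmer ranks, which is combined with $2$-parity by assuming finiteness of the Shafarevich--Tate group. Our comparison of Selmer groups uses the local constants of Mazur and Rubin \cite{MR}, in the form given for $p=2$ in \cite{PR,KMR}. The special role of the classes that are linear in $\alpha$ is familiar from classical $2$-descent; see \cite{CF}.

Gehrunger \cite{Geh} has recently studied an error term for genus $2$ curves by means of a Brauer class. He also cites an announced proof, by OpenAI, that Shafarevich--Tate groups are finite. Together with \cite[Theorem 1.2]{DD11}, that far stronger statement would imply Theorem \ref{thm:intro}. We make no use of it.

\section{The $2^\infty$-Selmer rank and local signs}\label{s:parity}

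\subsection{Local conditions}
Let $f$ be admissible over a local field $\K$. By the usual description of $2$-descent \cite{Sch},
$$H^1(\K,E[2])=\ker\bigl(N:L^\times/L^{\times2}\to\K^\times/\K^{\times2}\bigr),$$
and the Kummer maps of $E$ and $E'$ send a point $(x,y)$ with $y\neq0$ to $x-\alpha$ and $x-\beta$ respectively. Let $W$ and $W'$ be their images. By local Tate duality each is its own orthogonal complement, so each has half the $\F_2$-dimension of $H^1(\K,E[2])$.

\begin{lemma}\label{lem:kummer}
As subsets of $L^\times/L^{\times2}$, with $x$ and $t$ running over $\K$,
\begin{align*}
W&=\{x-\alpha: f(x)\in\K^{\times2}\},\\
W'&=\{x-\beta: x\neq0,\ g(x)\in\K^{\times2}\}=\{t(t-\alpha): tf(t)\in\K^{\times2}\}.
\end{align*}
\end{lemma}

\begin{proof}
The groups $2E(\K)$ and $2E'(\K)$ are infinite, so each of their cosets contains an affine point with $xy\ne0$. This gives the first two equalities. For the third, multiply the group $W'$ by its element $-\beta$, the image of the point $(0,c)$. With $t=c/x$ we have
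$$-\beta(x-\beta)=(\beta/t)^2\cdot t(t-\alpha),\qquad g(x)=(c/t^2)^2\cdot tf(t).\qedhere$$
\end{proof}

\begin{definition}
Set
$$\eta_{f,\K}=w_{E/\K}\,w_{E'/\K}\,(-1)^{\dim W/(W\cap W')}.$$
For a product $R=\cF_1\times\dots\times\cF_n$ of finite extensions of $\K$, set $\eta_{f,R}=\prod_i\eta_{f,\cF_i}$.
\end{definition}

\begin{lemma}\label{lem:good}
If $\K$ has odd residue characteristic, $f\in\cO_\K[x]$ and $c\Delta$ is a unit, then $\eta_{f,\K}=1$.
\end{lemma}

\begin{proof}
Both curves have good reduction. So their root numbers are $1$, and $W$ and $W'$ both equal the unramified subgroup.
\end{proof}

\subsection{Parity formula}

\begin{theorem}\label{thm:parity}
If $f$ is admissible over a number field $K$, then $\epsilon(E/K)\,\epsilon(E'/K)=\prod_v\eta_{f,K_v}$.
\end{theorem}

\begin{proof}
Poonen and Rains \cite[\S4]{PR} attach to $E$ a quadratic form $q_v$ on each $H^1(K_v,E[2])$, whose bilinear form is the Tate pairing. A subspace $X$ is \emph{Lagrangian} if $X=X^\perp$ and $q_v(X)=0$. We use two known properties.
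\begin{enumerate}
\item[(a)] The Kummer image of every quadratic twist of $E/K_v$ is Lagrangian, under the canonical identification of its $2$-torsion with $E[2]$ (\cite[\S4]{PR} and \cite[Lemma 5.2]{KMR}).
\item[(b)] Let $(X_v)$ and $(Y_v)$ be families of Lagrangians, equal to the unramified subgroup for almost all $v$. The dimensions of the Selmer groups that they cut out in $H^1(K,E[2])$ differ by $\sum_v\dim X_v/(X_v\cap Y_v)$ modulo $2$ (\cite[Theorem 3.9]{KMR}).
\end{enumerate}
By Lemma \ref{lem:kummer}, an element of $W'_v$ has the form $t^2-t\alpha$ with $N(t^2-t\alpha)\in K_v^{\times2}$. It is thus the Kummer image of a point with $x=t^2$ on the curve $y^2=N(x-t\alpha)$, which is the twist of $E$ by $t$. By (a), $q_v$ vanishes on it. Hence $W'_v$ is Lagrangian, as is $W_v$, and (b) gives
$$\dim\Sel_2(E/K)+\dim\Sel_2(E'/K)\equiv\sum_v\dim W_v/(W_v\cap W'_v)\pmod2.$$
Since the Cassels pairing is alternating \cite{Cas}, every elliptic curve $A/K$ satisfies $\dim\Sel_2(A/K)\equiv\rk_2(A/K)+\dim A(K)[2]\pmod 2$. The torsion terms for $E$ and $E'$ are equal, and multiplying by the root numbers gives the formula.
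\end{proof}

\subsection{The error term}

\begin{definition}
For $f$ admissible over a local field $\K$, set $H_{f,\K}=\eta_{f,L}\,\eta_{f,M}$, where $L$ and $M$ are the $\K$-algebras of Definition \ref{def:pair}.
\end{definition}

\begin{lemma}\label{lem:product}
If $f$ is admissible over a number field $K$, then $\prod_vH_{f,K_v}=1$.
\end{lemma}

\begin{proof}
Write the $K$-algebra $L\times M$ as a product of number fields $K_i$. Since $K_i\otimes_K K_v=\prod_{u\mid v}K_{i,u}$, Theorem \ref{thm:parity} over each $K_i$ gives
$$\prod_vH_{f,K_v}=\prod_i\epsilon(E/K_i)\,\epsilon(E'/K_i).$$
Over a factor of $L$ both curves have a point of order $2$, so that factor contributes $1$ by Theorem \ref{thm:DD}(3). If $M$ is a field, it contributes $1$ by Theorem \ref{thm:DD}(2). Otherwise $M=K\times K$, and its two contributions cancel.
\end{proof}

\section{Local identity in the absence of a triple root}\label{s:local}

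\begin{proposition}\label{prop:local}
Let $f$ be admissible over a local field $\K$. Then $\eta_{f,\K}=H_{f,\K}$ if either
\begin{enumerate}
\item $\K$ is archimedean, or
\item $\K$ has odd residue characteristic, $f\in\cO_\K[x]$, and the reduction $\bar f$ has no triple root.
\end{enumerate}
\end{proposition}

\begin{proof}
If $f$ has a root in $\K$, then $L\cong\K\times M$ and $H_{f,\K}=\eta_{f,\K}\,\eta_{f,M}^2=\eta_{f,\K}$. This covers (1). It also covers (2) when $\bar f$ is reducible: a reducible cubic with no triple root has a simple root in the residue field, and that root lifts by Hensel's lemma.

If $\bar f$ is irreducible, then $c\Delta$ is a unit. Both sides are then $1$, by Lemma \ref{lem:good} over $\K$ and its finite extensions.
\end{proof}

\section{The remaining places}\label{s:real}

\subsection{Continuity}

\begin{lemma}\label{lem:continuity}
Over a non-archimedean local field $\K$, the signs $\eta_{f,\K}$ and $H_{f,\K}$ are locally constant functions of the coefficients of the admissible cubic $f$.
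\end{lemma}

\begin{proof}
Let $\tilde f$ be close to $f$, and mark the objects attached to it with a tilde. The root number of an elliptic curve is locally constant in its Weierstrass coefficients \cite[Proposition 3.3]{DD11}, so the root numbers do not change.

By Hensel's lemma, $\tilde f$ has a root $\tilde\alpha\in L$ close to $\alpha$. It still generates $L$, and so identifies $\tilde L$ with $L$. By Lemma \ref{lem:kummer}, $W$ is represented by finitely many elements $x-\alpha$ with $f(x)\in\K^{\times2}$. Squares form open subgroups of $\K^\times$ and $L^\times$, so for these $x$ both $\tilde f(x)$ and $(x-\tilde\alpha)/(x-\alpha)$ are invertible squares. Thus $W\subseteq\tilde W$, and equality holds because the dimensions agree. The same argument with $\beta$ gives $W'=\tilde W'$. Hence $\eta_{\tilde f,\K}=\eta_{f,\K}$.

Finally $\tilde M\cong M$, as $\tilde\Delta/\Delta$ is a square. Applying the result for $\eta$ over each factor of $L\times M$ gives the result for $H$.
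\end{proof}

\subsection{Reduction to a totally real field}

\begin{lemma}\label{lem:approx}
Let $K$ be a number field, $f\in\cO_K[x]$ an admissible cubic, and $S$ a finite set of rational primes containing $2$ and $3$. There is a totally real field $F$ with $F\otimes\Q_p\cong K\otimes\Q_p$ for all $p\in S$. Having identified these algebras, one can find an admissible $\tilde f\in\cO_F[x]$ such that
\begin{enumerate}
\item $\tilde f$ is as close as we wish to $f$ at every place above $S$;
\item $\tilde f$ has no triple root modulo any prime of $F$ not above $S$;
\item the curves $\tilde E$ and $\tilde E'$ attached to $\tilde f$ have non-integral $j$-invariants.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $K=\Q[x]/(P)$ with $P$ monic. By weak approximation there is a monic $Q\in\Q[x]$ of the same degree that is $p$-adically close to $P$ for $p\in S$, is Eisenstein at one further prime, and has only real roots. By Krasner's lemma, $F=\Q[x]/(Q)$ is as required.

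Fix a prime $\q$ of $F$ not above $S$. By the Chinese remainder theorem, choose $\tilde a,\tilde b\in\cO_F$ close to $a,b$ above $S$, with $\tilde a\equiv\tilde b\equiv-1\pmod\q$. Then $m=\tilde a^2-3\tilde b$ is congruent to $4$ modulo $\q$, so it is non-zero and prime to $\q$. Next choose $\tilde c\in\cO_F$ close to $c$ above $S$, with $\tilde c\equiv1\pmod\q$ and
$$\tilde c\tilde\Delta\not\equiv0\pmod\p\qquad\text{for each prime $\p\mid m$ not above $S$.}$$
The last condition can be met because $\tilde c\tilde\Delta$ is a cubic polynomial in $\tilde c$ with leading coefficient $-27$, while $|\cO_F/\p|\geq5$.

Now $\tilde f=x^3+\tilde ax^2+\tilde bx+\tilde c$ satisfies (1), and in particular is admissible. A triple root modulo $\p$ would force $\p\mid m$ and $\p\mid\tilde\Delta$, so (2) holds. Modulo $\q$ both curves become $y^2=(x-1)^2(x+1)$. They therefore have multiplicative reduction at $\q$, which gives (3).
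\end{proof}

\section{Global results}\label{s:global}

\begin{theorem}\label{thm:pair}
Let $K$ be a number field and $f\in\cO_K[x]$ an admissible cubic. Then $\epsilon(E/K)=\epsilon(E'/K)$.
\end{theorem}

\begin{proof}
Let $S$ be the set of primes dividing $6N_{K/\Q}(\Delta)$, and take $F$ and $\tilde f$ as in Lemma \ref{lem:approx}. Proposition \ref{prop:local} applies to $f/K$ and to $\tilde f/F$ at every place not above $S$, including the infinite ones. Together with Theorem \ref{thm:parity} and Lemma \ref{lem:product}, it gives
$$\epsilon(E/K)\,\epsilon(E'/K)=\prod_{v\text{ above }S}\eta_{f,K_v}H_{f,K_v},\qquad
\epsilon(\tilde E/F)\,\epsilon(\tilde E'/F)=\prod_{v\text{ above }S}\eta_{\tilde f,F_v}H_{\tilde f,F_v}.$$
The two products run over the same local fields. By Lemma \ref{lem:continuity} they agree term by term once $\tilde f$ is close enough to $f$. The second equals $1$ by Theorem \ref{thm:DD}(1), so the first does too.
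\end{proof}

The next lemma is a variant of \cite[Lemma 6.3]{GM}. Twists are allowed to be trivial.

\begin{lemma}\label{lem:model}
Let $E_1,E_2$ be elliptic curves over a number field $K$ with $E_1[2]\cong E_2[2]$. Then either they are quadratic twists of each other, or they are quadratic twists of the curves $E,E'$ attached to an admissible $f\in\cO_K[x]$.
\end{lemma}

\begin{proof}
The non-zero $2$-torsion points of the two curves define the same cubic \'etale $K$-algebra $L$. So $E_i$ has an equation $y^2=N(x-\theta_i)$, where each of $\theta_1,\theta_2$ generates $L$. Translating $\theta_i$ by an element of $K$ preserves $E_i$, and scaling it by an element of $K^\times$ twists $E_i$.

The four elements $1,\theta_1,\theta_2,\theta_1\theta_2$ of $L$ satisfy a non-trivial $K$-linear relation. If it does not involve $\theta_1\theta_2$, then $\theta_2\in K^\times\theta_1+K$, and the curves are twists of each other. Otherwise, after translations, $\theta_1\theta_2$ lies in $K$. It is non-zero, because a generator of $L$ is killed by at most one of the three homomorphisms $L\to\bar K$. Scale $\theta_1$ to be integral, let $f$ be its characteristic polynomial, and scale $\theta_2$ so that $\theta_1\theta_2=f(0)$.
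\end{proof}

\begin{theorem}\label{thm:main}
Let $E_1,E_2$ be elliptic curves over a number field $K$ with $E_1[2]\cong E_2[2]$ as Galois modules. Then $\epsilon(E_1/K)=\epsilon(E_2/K)$. That is, the $2$-parity conjecture holds for both curves or for neither.
\end{theorem}

\begin{proof}
Twisting preserves $\epsilon$ by Theorem \ref{thm:DD}(2), so this follows from Lemma \ref{lem:model} and Theorem \ref{thm:pair}.
\end{proof}

We recall how Green and Maistret's application follows \cite[Theorem 6.5]{GM}.

\begin{corollary}\label{cor:real}
Every elliptic curve $A$ over a totally real field $K$ satisfies the $2$-parity conjecture.
\end{corollary}

\begin{proof}
Write $A:y^2=f(x)$ with $f\in\cO_K[x]$ monic, and choose a prime $\q\nmid2\Delta$ modulo which $f$ has a root. After translating $x$ we may assume $\q\mid c$ and $c\ne0$. Then $\q\nmid b$ and $g\equiv x^2(x+b)\pmod\q$, so $j(E')\notin\cO_K$. Apply Theorems \ref{thm:DD}(1) and \ref{thm:pair}.
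\end{proof}

\appendix

\section{An explicit error term}

Here we show that Theorem \ref{thm:DD}(3) is a shortcut which the proof can do without. For $f$ admissible over a local field $\K$, let
$$h_{f,\K}=(\alpha,f'(\alpha))_L,$$
meaning the product of the Hilbert symbols over the field factors of $L$. Over a number field, $\prod_vh_{f,K_v}=1$ by Hilbert reciprocity. Also $h$ is locally constant: in the notation of the proof of Lemma \ref{lem:continuity}, $\tilde\alpha/\alpha$ and $\tilde f'(\tilde\alpha)/f'(\alpha)$ are squares. The following proposition covers the cases treated in \cite[\S\S3--4]{GM}.

\begin{proposition}\label{prop:explicit}
We have $\eta_{f,\K}=h_{f,\K}$ if $\K$ is archimedean, or if $\K$ has odd residue characteristic, $f\in\cO_\K[x]$, and $x\bar f(x)$ has at least three distinct roots over the algebraic closure of the residue field.
\end{proposition}

\begin{proof}
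Let $\K$ be archimedean, so that $w_{E/\K}w_{E'/\K}=1$. If $\K=\C$ or $f$ has just one real root, then $H^1(\K,E[2])=0$ and $f'$ is positive at any real factor of $L$, so both signs are $1$. If $f$ has real roots $\alpha_1<\alpha_2<\alpha_3$, then $h_{f,\K}$ is the sign of $\alpha_2$. The non-trivial element of $W$ is positive only at the smallest root of $f$, and likewise for $W'$ and $g$. Since $\beta_2-\beta_1=\alpha_3(\alpha_2-\alpha_1)$ and $\beta_3-\beta_1=\alpha_2(\alpha_3-\alpha_1)$, we have $W=W'$ exactly when $\alpha_2>0$, as required.

Now let $\K$ be non-archimedean, with normalised valuation $v$ and quadratic residue character $\chi$ on $\cO_\K^\times$. If $c\Delta$ is a unit, both signs are $1$. Two cases remain. Recall that the root number is $-1$ for split multiplicative reduction and $+1$ for non-split.

\emph{Suppose $n=v(c)>0$.} Then $b$ and $\Delta$ are units. Only the root of valuation $n$ contributes to $h$, so $h_{f,\K}=\chi(b)^n$. The curve $E$ has good reduction, and $W$ is the unramified subgroup. As $g\equiv x^2(x+b)$, the curve $E'$ has multiplicative reduction with geometric component group $\Phi=\Z/2n\Z$, split exactly when $\chi(b)=1$. The group $W'/(W\cap W')$ is the image of $E'(\K)$ in $E'(\K^{\rm nr})/2E'(\K^{\rm nr})=\Phi/2\Phi$. In the split case $E'(\K)$ maps onto $\Phi$, so $\eta_{f,\K}=(-1)(-1)=1$. In the non-split case it maps onto $\{0,n\}$, so $\eta_{f,\K}=(-1)^n$.

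\emph{Suppose $n=v(\Delta)>0$.} Then $L=\K\times M$, and
$$f\equiv(x-r)^2(x-s),\qquad g\equiv(x+rs)^2(x+r^2)$$
with $r$, $s$ and $r-s$ in $\cO_\K^\times$. Both curves have type $\mathrm I_n$, with root numbers $-\chi(r-s)$ and $-\chi(r(r-s))$, whose product is $\chi(r)$. Since $\alpha/r$ is a square in $M$, we have $h_{f,\K}=(r,N_{M/\K}f'(\alpha))_\K=\chi(r)^n$. We must therefore show that $W\cap W'$ has index $2$ in $W$ if $n$ is even and $\chi(r)=-1$, and that $W=W'$ otherwise.

Projection identifies $H^1(\K,E[2])$ with $M^\times/M^{\times2}$. Let $U$ be the image of $\cO_\K^\times$ in this group. A point of $E$ with non-singular reduction and $y\neq0$ maps to $x-r$, which has even valuation. So $E_0(\K)$ maps into $U$, and similarly for $E'$.

If $n$ is odd, then $M/\K$ is ramified, $|U|=|W|=|W'|=2$, and the component groups have odd order. Hence $W=U=W'$.

If $n$ is even, then $M$ is unramified or split, and $|W|=|W'|=2|U|$. The component groups are cyclic, so $U$ is a subgroup of index $2$ in both $W$ and $W'$. An element of $W\setminus U$ is $x-\alpha$ with $x\equiv r$ and $f(x)\in\K^{\times2}$, so its norm from $M$ is $r-s$ up to squares. Likewise the elements of $W'\setminus U$ have norm $r(r-s)$. If $\chi(r)=-1$, it follows that $W\cap W'=U$. If $\chi(r)=1$, then $x$ is a square, so $x-\alpha$ lies in $W'$ by the last formula of Lemma \ref{lem:kummer}, and $W=W'$.
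\end{proof}

To prove Theorem \ref{thm:pair} with $h$ in place of $H$, let $S$ be the set of primes dividing $30N_{K/\Q}(c\Delta)$. In the proof of Lemma \ref{lem:approx}, following \cite[\S5]{GM}, take $m=\tilde b(\tilde a^2-3\tilde b)(\tilde a^2-4\tilde b)$, which is $-20$ modulo $\q$. If $x\tilde f(x)$ has at most two distinct roots modulo $\p$, then $\tilde f$ reduces to $x^2(x-r)$, $(x-r)^3$ or $x(x-r)^2$. Then $\p$ divides both $m$ and $\tilde c\tilde\Delta$, so $\p$ lies above $S$. Proposition \ref{prop:explicit} thus applies to $f$ and $\tilde f$ at all places not above $S$, and the rest of the proof is unchanged.

\end{document}
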